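\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\e}{\varepsilon}
\newcommand{\tow}{\rightharpoonup}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\step}[2]{\par\smallskip\noindent{\bf Step #1.} \underline{#2}. }
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Implicit parabolic problems without growth conditions]{On parabolic problems with implicit constitutive equations and no growth condition}
\author{Claude}
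\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider parabolic systems in divergence form whose flux $J$ is tied to $\nabla u$ by an equation $G(t,x,J,\nabla u)=0$ describing a maximal monotone graph. We prove that weak solutions satisfying the energy inequality exist for large data as soon as the dissipation $J:\nabla u$ is superlinear on the graph. For systems we need one more inequality, which holds for every odd law and under the usual Musielak--Orlicz coercivity condition. We assume no growth rate, no potential, no doubling condition and no continuity in $t$ or $x$, so the Lavrentiev phenomenon is allowed. The solution is never used as a test function. For systems, the constitutive equation is instead recovered by averaging a suitable sequence of measure-valued solutions. Uniqueness can fail in this generality, but for time-independent laws we select a contraction semigroup of weak solutions.
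\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain whose boundary is split into two parts $\Gamma_D$ and $\Gamma_N$, either of which may be empty. Let $Q:=(0,T)\times\Omega$. We study the following problem:
\begin{equation}\label{problem}
\begin{gathered}
\text{Given $u_0$, $f$, $F$ and $G$, find $u:Q\to\R^N$ and $J:Q\to\R^{N\times d}$ such that}\\
\begin{aligned}
\partial_t u-\diver (J-F)&=f &&\text{in }Q,\\
G(t,x,J,\nabla u)&=0 &&\text{in }Q,\\
u&=0 &&\text{on }(0,T)\times\Gamma_D,\\
(J-F)n&=0 &&\text{on }(0,T)\times\Gamma_N,\\
u(0,\cdot)&=u_0 &&\text{in }\Omega.
\end{aligned}
\end{gathered}
\end{equation}
Multiplying the first equation by $u$ formally bounds the dissipation $\int_Q J:\nabla u$. Suppose that, for some $p\in(1,\infty)$, $c>0$ and $h\in L^1(Q)$, the null points $(J,D)$ of $G(t,x,\cdot,\cdot)$ satisfy
\begin{equation}\label{pcoer}
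J:D\ge c\,(|J|^{p'}+|D|^p)-h(t,x).
\end{equation}
Then this bound places $J$ and $\nabla u$ in dual Lebesgue spaces, the solution is an admissible test function, and Minty's method \cite{Minty} identifies the limit of approximate fluxes. Along these lines Bul\'i\v{c}ek, M\'alek and Maringov\'a proved the following.\footnote{They state the theorem under four conditions (G1)--(G4) on $G$ and its derivatives, which enter the proof only through the properties of the null set listed here. We work with the null set directly because (G2), imposed only almost everywhere, does not guarantee monotonicity; see Example~\ref{ex:G2}.}

\begin{theorem}[{\cite[Theorem 2.1]{BMM}}]\label{thm:old}
Let $G$ be Lipschitz continuous and independent of $(t,x)$. Let its null set be a maximal monotone graph through the origin satisfying \eqref{pcoer} with constant $h$. Then for $u_0\in L^2(\Omega)$, $f\in L^{p'}(0,T;L^2(\Omega))$ and $F\in L^{p'}(Q)$, problem \eqref{problem} has a weak solution with $\nabla u\in L^p(Q)$ and $J\in L^{p'}(Q)$, and $u$ is unique.
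\end{theorem}

The standard generalization of \eqref{pcoer} is
\begin{equation}\label{MO}
J:D\ge c\,\bigl(M^*(t,x,J)+M(t,x,D)\bigr)-h(t,x),
\end{equation}
where $M$ is even and convex in its last variable and $M^*$ is its conjugate. To test with the solution one must then approximate it by smooth functions, and this leads to conditions on how $M$ varies with $x$.

We show that existence requires neither these conditions nor the function $M$. Write $y=(t,x)$ and $E:=\R^{N\times d}\times\R^{N\times d}$. Let $G:Q\times E\to\R^{N\times d}$ be a Carath\'eodory function, that is, measurable in $y$ and continuous on $E$. Set
\[
\A(y):=\{a\in E;\ G(y,a)=0\},\qquad q(a):=J:D\quad\text{for }a=(J,D).
\]
Our hypotheses, each required for almost every $y\in Q$, are these.
\begin{itemize}
\item[(H1)] $\A(y)$ is maximal monotone: a point $a\in E$ belongs to $\A(y)$ if and only if $q(a-a')\ge0$ for all $a'\in\A(y)$.
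\item[(H2)] For every $R\ge0$ there is a nonnegative $h_R\in L^1(Q)$ such that
\[
q(a)\ge R|a|-h_R(y)\qquad\text{for all }a\in\A(y).
\]
\item[(H3)] There are $K\ge0$ and $h\in L^1(Q)$ such that
\[
q(a-a')\le K\bigl(q(a)+q(a')\bigr)+h(y)\qquad\text{for all }a,a'\in\A(y).
\]
\end{itemize}
Condition (H2) prescribes no rate. It only makes fields of bounded dissipation equi-integrable. Condition (H3) is a weak form of symmetry. It holds whenever $\A(y)=-\A(y)$, and it also follows from \eqref{MO}. Table~\ref{tab} lists some admissible laws. In the third row neither $M$ nor $M^*$ is doubling. In the last row \eqref{MO} can fail for every $M$, even for constant $\mathbb W$.

\begin{table}[h]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|}
\hline
Constitutive equation & Coefficients (only measurable)\\ \hline\hline
$J=|D|^{p(t,x)-2}D$ & $1<p_-\le p\le p_+<\infty$\\ \hline
$J=|D|^{p-2}D+\kappa(t,x)e^{|D|^2}D$ & $p>1$, $0\le\kappa\in L^1(Q)$\\ \hline
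$J=\log(1+|D|)\frac{D}{|D|}$ in $U$, \ $D=\log(1+|J|)\frac{J}{|J|}$ in $Q\setminus U$ & $U\subset Q$ measurable\\ \hline
$D=(|J|-\sigma(t,x))^+\frac{J}{|J|}$ & $0\le\sigma\in L^1(Q)$\\ \hline
$J=|D|^{p-2}D+\mathbb W(t,x)D$ & $p>1$, $\mathbb W^T=-\mathbb W\in L^{p'}(Q)$\\ \hline
\end{tabular}\medskip
\caption{Laws satisfying (H1)--(H3) for every $N$.}\label{tab}
\end{table}

Informally, the main result reads:
\begin{center}
\emph{Problem \eqref{problem} has a weak solution under {\rm(H1)--(H3)}. If $N=1$, then {\rm(H1)} and {\rm(H2)} suffice.}
\end{center}

Section~\ref{sec:main} contains the precise statements and a comparison with earlier work. In Section~\ref{sec:young} we study Young measures carried by $\A$ and prove the averaging lemma that replaces the energy equality. In Section~\ref{sec:mv} we construct the measure-valued solutions to be averaged. Sections~\ref{sec:proof} and~\ref{sec:semi} complete the proofs. The appendices contain examples and two counterexamples.

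\section{Main result}\label{sec:main}

We write $Q_t:=(0,t)\times\Omega$ and $H:=L^2(\Omega;\R^N)$, with scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$. For $p\in[1,\infty]$ let
\[
V_p:=\{v\in W^{1,p}(\Omega;\R^N)\cap H;\ v=0\text{ on }\Gamma_D\},\qquad \|v\|_{V_p}:=\|v\|+\|\nabla v\|_{L^p}.
\]
The space of weakly continuous $H$-valued functions is $C_w([0,T];H)$. We omit Lebesgue measure from integrals and do not relabel subsequences. A field $F\in L^1(Q;\R^{N\times d})$ is \emph{admissible} if there are $\vartheta\in[0,1)$ and $h_F\in L^1(Q)$ with
\begin{equation}\label{adm}
F(y):D\le\vartheta\,J:D+h_F(y)\qquad\text{for a.e. $y$ and all }(J,D)\in\A(y).
\end{equation}
Bounded fields are admissible by (H2). Under \eqref{pcoer}, so is every $F\in L^{p'}$.

\begin{theorem}\label{thm:main}
Let $G$ be a Carath\'eodory function satisfying {\rm(H1)} and {\rm(H2)}. Let $u_0\in H$ and $f\in L^1(0,T;H)$, and let $F$ be admissible.

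{\rm(a)} Assume that {\rm(H3)} holds or that $N=1$. Then there exist
\[
u\in C_w([0,T];H)\cap L^1(0,T;V_1),\qquad J\in L^1(Q;\R^{N\times d}),
\]
with $J:\nabla u$ and $F:\nabla u$ in $L^1(Q)$, such that
\begin{equation}\label{law}
G(t,x,J,\nabla u)=0\quad\text{almost everywhere in }Q
\end{equation}
and, for all $t\in[0,T]$ and $\varphi\in V_\infty$,
\begin{align}
(u(t),\varphi)+\int_{Q_t}(J-F):\nabla\varphi&=(u_0,\varphi)+\int_0^t(f,\varphi),\label{weak}\\
\tfrac12\|u(t)\|^2+\int_{Q_t}(J-F):\nabla u&\le\tfrac12\|u_0\|^2+\int_0^t(f,u).\label{energy}
\end{align}
Moreover, $\|u(t)-u_0\|\to0$ as $t\to0_+$.

{\rm(b)} Assume that \eqref{pcoer} holds, $f\in L^{p'}(0,T;H)$, $F\in L^{p'}$ and, as in \cite{BMM}, that $V_p\cap V_2$ is dense in $V_p$. Then there is such a solution with $u\in L^p(0,T;V_p)\cap C([0,T];H)$ and $J\in L^{p'}$ for which \eqref{weak} holds for all $\varphi\in V_p$. In this class $u$ is unique.
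\end{theorem}

We now compare this with what was known.

\smallskip
{\bf\emph{(i)}} Every element of $L^{p'}(0,T;V_p^*)$ is represented by a pair $(f,F)$ as in (b), so the theorem contains Theorem~\ref{thm:old} with the data allowed in \cite{BMM}. For maximal monotone null sets it also confirms the conjecture of \cite[Section~2]{BMM} that Carath\'eodory functions $G$ can be treated without assuming a measurable selection. Part (b) needs only classical arguments. The contribution of this paper is part (a).

\smallskip
{\bf\emph{(ii)}} Implicit laws of Orlicz type were studied in \cite{BGMS} for fluids and in \cite{Sw} for parabolic equations. For explicit laws satisfying \eqref{MO}, Chlebicka, Gwiazda and Zatorska-Goldstein \cite{CGZ} proved existence under a balance condition on $M$ in $(t,x)$, which excludes the Lavrentiev phenomenon. The most general result of this kind that we know is due to Bul\'i\v{c}ek, Gwiazda and Skrzeczkowski \cite[Theorem~1.23]{BGS}. It gives a weak solution with the energy inequality for scalar equations with a single-valued flux and bounded data. It needs no continuity in $t$, but it keeps the balance condition in $x$. For $M=|D|^{p(t,x)}$ this amounts to log-H\"older continuity, and for double phase laws it restricts the gap between the exponents. Such conditions also appear in later work \cite{BW,KO}. Theorem~\ref{thm:main}(a) gives the conclusion of \cite[Theorem~1.23]{BGS} with no balance condition, for systems and multivalued laws, and without $M$.

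\smallskip
{\bf\emph{(iii)}} Some existence results already allow the Lavrentiev phenomenon. The closest is that of Alkhutov and Zhikov \cite{AZ}, for equations of $p(t,x)$-Laplace type with a measurable exponent separated from $1$ and $\infty$. There the energy space is reflexive. Zhikov and Pastukhova \cite{ZP} treat monotone laws with nonstandard coercivity and growth by compensated compactness, and our argument for $N=1$ is in the spirit of their lemmas. Elliptic systems with measurable $M$ are solved in \cite{BGKS} when $M$ or $M^*$ is doubling. For laws with a potential there is also the theory of variational solutions \cite{BDM}. Theorem~\ref{thm:main} uses neither power bounds, nor doubling, nor a potential.

\smallskip
{\bf\emph{(iv)}} The proof for systems has two steps. We introduce a nonnegative mutual dissipation $\E(\nu,\mu)$ of two measure-valued solutions. If $\E(\nu,\nu)=0$, the barycentre of $\nu$ satisfies \eqref{law}. First, given $\nu$, we solve the problem again with the graph shifted by a multiple of the barycentre of $\nu$. This yields a solution $\mu$ with $\E(\nu,\mu)\le\frac12\E(\nu,\nu)$. Second, we iterate and take weighted averages, whose limit has $\E(\nu,\nu)=0$.

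Several ingredients are borrowed. The $\e$-approximation is, up to a constant factor, that of \cite{BMM}, and an iterated limit of mutual dissipations appears in \cite[Section~4]{BMM}. The first step is modelled on the extension theorem of Debrunner and Flor \cite{DF}. The averaging resembles the Frank--Wolfe iteration \cite{FW}, and repeated shifts of a monotone graph are used in \cite{MS} to prove maximality in nonreflexive spaces.

\smallskip
{\bf\emph{(v)}} We do not know whether (H3) can be dropped for systems. For $N\ge2$ we also do not claim in (a) that the $\e$-approximations themselves converge to a weak solution. Uniqueness in (a) is false, already for a linear scalar law (Example~\ref{ex:nonunique}).

\medskip
If the law does not depend on time, continuity in $t$ and stability with respect to the data can still be obtained by a selection.

\begin{theorem}\label{thm:semi}
Let $G$ be independent of $t$ and satisfy {\rm(H1)--(H3)} with $h_R,h\in L^1(\Omega)$, and let $F=0$. There is a densely defined maximal monotone operator $\mathbb A$ in $H$ with the following property. For all $u_0\in H$ and $f\in L^1(0,T;H)$, the mild solution $u\in C([0,T];H)$ of $u'+\mathbb Au\ni f$, $u(0)=u_0$, satisfies, with a suitable $J$, all the conclusions of Theorem~\ref{thm:main}{\rm(a)}. In particular, any two of these solutions satisfy
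\begin{equation}\label{contr}
\|u(t)-\tilde u(t)\|\le\|u(s)-\tilde u(s)\|+\int_s^t\|f-\tilde f\|\qquad\text{for }0\le s\le t\le T.
\end{equation}
\end{theorem}

\section{Null points of \texorpdfstring{$G$}{G} and Young measures}\label{sec:young}

From now on (H1) and (H2) are in force. Condition (H3) is assumed only where stated.

\begin{definition}
Let $\Y$ be the convex set of measurable families $\nu=(\nu_y)_{y\in Q}$ of probability measures on $E$ such that $\nu_y(\A(y))=1$ for a.e.\ $y$ and
\[
I(\nu):=\int_Q\pair{\nu}{q}<\infty,\qquad\text{where }\pair{\nu}{g}(y):=\int_E g(y,a)\,d\nu_y(a).
\]
The barycentre $\bar\nu(y):=\int_E a\,d\nu_y(a)$ belongs to $L^1(Q;E)$ by (H2). We write $\nu^n\tow\nu$ if $\sup_nI(\nu^n)<\infty$ and $\nu^n\to\nu$ weakly$^*$ in the dual of $L^1(Q;C_0(E))$.
\end{definition}

The first lemma is a standard compactness statement.

\begin{lemma}\label{lem:comp}
Every sequence in $\Y$ with $\sup_nI(\nu^n)<\infty$ has a subsequence such that $\nu^n\tow\nu\in\Y$. In that case $\bar\nu^n\tow\bar\nu$ weakly in $L^1(Q;E)$, and
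\begin{equation}\label{lsc}
\int_Q\pair{\nu}{g}\le\liminf_{n\to\infty}\int_Q\pair{\nu^n}{g}
\end{equation}
for every Carath\'eodory function $g$ such that $g(y,\cdot)\ge-k(y)$ on $\A(y)$ for some $k\in L^1(Q)$.
\end{lemma}

\begin{proof}
A weak$^*$ limit exists by the Banach--Alaoglu theorem. It consists of probability measures because $\int_Q\pair{\nu^n}{|\cdot|}$ is bounded by (H2). A nonnegative Carath\'eodory function is an increasing limit of elements of $L^1(Q;C_0(E))$, so it satisfies \eqref{lsc}. The choice $g=|G|$ shows that $\nu_y(\A(y))=1$. The general case of \eqref{lsc} follows by considering $(g+k)^+$, and $g=q$ gives $\nu\in\Y$.

Let $\psi\in L^\infty(Q;E)$ and $\delta>0$. By (H2), we may use $g=\pm\psi\cdot a+\delta(q(a)+h_0)$ in \eqref{lsc}. This gives $\pm\int_Q\psi\cdot\bar\nu\le\liminf_n(\pm\int_Q\psi\cdot\bar\nu^n)+C\delta$. Now let $\delta\to0_+$.
\end{proof}

For $\nu,\mu\in\Y$ we define the \emph{defect} and the \emph{mutual dissipation} by
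\[
r_\nu:=\pair{\nu}{q}-q(\bar\nu),\qquad
\E(\nu,\mu):=\int_Q\iint q(a-a')\,d\nu_y(a)\,d\mu_y(a')\,dy .
\]
By monotonicity, $\E$ takes values in $[0,\infty]$. It is symmetric and affine in each argument. Since $q$ is a quadratic form, we have almost everywhere in $Q$, for all $z\in E$,
\begin{equation}\label{var}
\pair{\nu}{q(\cdot-z)}=q(\bar\nu-z)+r_\nu,\qquad
\iint q(a-a')\,d\nu\,d\mu=q(\bar\nu-\bar\mu)+r_\nu+r_\mu .
\end{equation}
Consequently,
\begin{equation}\label{defect}
r_\nu\ge0,\qquad \E(\nu,\nu)=2\int_Qr_\nu,\qquad q(a-\bar\nu(y))\ge-r_\nu(y)\quad\text{for all }a\in\A(y).
\end{equation}

\begin{lemma}\label{lem:E}
Let $\nu,\mu\in\Y$.
\begin{itemize}
\item[(a)] If $\E(\nu,\nu)=0$, then $\bar\nu(y)\in\A(y)$ and $q(\bar\nu)=\pair{\nu}{q}$ almost everywhere.
\item[(b)] If $\nu^n\tow\nu$ and $\mu^m\tow\mu$, then $\E(\nu,\mu)\le\liminf_n\liminf_m\E(\nu^n,\mu^m)$.
\item[(c)] Under {\rm(H3)}, $\E(\nu,\mu)\le K(I(\nu)+I(\mu))+\|h\|_{L^1}$. The functions $r_\nu$, $q(\bar\nu)$ and $q(\bar\nu-\bar\mu)$ are integrable, and
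\begin{equation}\label{half}
\int_Q\pair{\mu}{q(\cdot-\bar\nu)}=\E(\nu,\mu)-\tfrac12\E(\nu,\nu).
\end{equation}
\item[(d)] Assume {\rm(H3)}, and let $\theta:Q\to[0,\theta_0]$ be measurable with $\theta_0<1$. Then the graph $\A-\theta\bar\nu$ is the null set of a Carath\'eodory function and satisfies {\rm(H1)} and {\rm(H2)}. Its function $h_0$ can be chosen independently of $\theta$. Translation by $\theta\bar\nu$ maps its class $\Y$ into the class $\Y$ of $\A$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{defect} and maximality. For (b), the integrand $q(a-\bar\mu(y))+r_\mu(y)$ is nonnegative on $\A(y)$. By \eqref{lsc} and \eqref{var}, $\E$ is therefore lower semicontinuous in each argument separately, and we use this twice. Part (c) follows by integrating (H3) and using \eqref{var}.

For (d), put $z:=\bar\nu$. The shifted graph is the null set of $G(y,\cdot+\theta z)$, and translations preserve (H1). For $a\in\A(y)$, \eqref{defect} gives
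\begin{equation}\label{convexid}
q(a-\theta z)=\theta q(a-z)+(1-\theta)q(a)-\theta(1-\theta)q(z)\ge(1-\theta_0)\bigl(q(a)+h_0\bigr)-k,
\end{equation}
where $k:=h_0+r_\nu+|q(z)|$ is integrable by (c). As $z\in L^1$, the remaining claims follow, with $k$ as the new $h_0$.
\end{proof}

The next lemma takes the place of the energy equality in Minty's method.

\begin{lemma}[Averaging]\label{lem:avg}
Assume {\rm(H3)}. Let $\K\subset\Y$ be nonempty, convex and closed under $\tow$, with $\sup_\K I<\infty$. Suppose that for each $\nu\in\K$ there is $\mu\in\K$ such that
\begin{equation}\label{halving}
\E(\nu,\mu)\le\tfrac12\E(\nu,\nu).
\end{equation}
Then $\E(\nu,\nu)=0$ for some $\nu\in\K$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:E}(c), $\E\le C$ on $\K\times\K$. Choose any $\mu^1\in\K$. Given $\mu^1,\dots,\mu^n$, set
\[
s_n:=\sum_{j=1}^n\frac1j,\qquad \nu^n:=\frac1{s_n}\sum_{j=1}^n\frac{\mu^j}{j}\in\K,\qquad
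S_n:=s_n^2\,\E(\nu^n,\nu^n)=\sum_{i,j=1}^n\frac{\E(\mu^i,\mu^j)}{ij},
\]
and choose $\mu^{n+1}\in\K$ with $\E(\nu^n,\mu^{n+1})\le\frac12\E(\nu^n,\nu^n)$. Then
\[
S_{n+1}\le S_n+\frac{2s_n}{n+1}\E(\nu^n,\mu^{n+1})+\frac{C}{(n+1)^2}
\le S_n\Bigl(1+\frac1{(n+1)s_n}\Bigr)+\frac{C}{(n+1)^2}.
\]
The bracket equals $s_{n+1}/s_n$. Dividing by $s_{n+1}\ge1$ and summing, we obtain $S_n/s_n\le C\sum_jj^{-2}\le2C$. All terms of $S_m$ are nonnegative. Hence, for $n\le m$,
\[
s_ns_m\,\E(\nu^n,\nu^m)\le S_m\le2Cs_m,\qquad\text{that is,}\qquad \E(\nu^n,\nu^m)\le\frac{2C}{s_n}.
\]
Take a subsequence with $\nu^n\tow\nu\in\K$. Since $s_n\to\infty$, Lemma~\ref{lem:E}(b) gives $\E(\nu,\nu)=0$.
\end{proof}

To verify \eqref{halving} we use a form of the theorem of the alternative from \cite{FGH}.

\begin{lemma}\label{lem:sep}
Let $\Phi_0,\dots,\Phi_n$ be real convex functions, bounded below on a convex set $\mathcal S$. Suppose that for all $\lambda_0,\dots,\lambda_n>0$ there is a point of $\mathcal S$ at which $\sum_i\lambda_i\Phi_i\le0$. Then for each $\delta>0$ there is a point of $\mathcal S$ at which $\Phi_i<\delta$ for all $i$.
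\end{lemma}

\begin{proof}
Otherwise the convex set $(\Phi_0,\dots,\Phi_n)(\mathcal S)+[0,\infty)^{n+1}$ misses $(-\infty,\delta)^{n+1}$. Separation gives $\lambda_i\ge0$ with $\sum_i\lambda_i=1$ and $\sum_i\lambda_i\Phi_i\ge\delta$ on $\mathcal S$. As the $\Phi_i$ are bounded below, we can increase every $\lambda_i$ slightly and keep $\sum_i\lambda_i\Phi_i\ge\delta/2$ on $\mathcal S$. This contradicts the assumption.
\end{proof}

\section{Measure-valued solutions and shifts of the graph \texorpdfstring{$\A$}{A}}\label{sec:mv}

In this section $F=0$, $u_0\in H$ and $f\in L^1(0,T;H)$.

\begin{definition}
A \emph{measure-valued solution} is a pair $(u,\nu)$ with $u\in C_w([0,T];H)\cap L^1(0,T;V_1)$ and $\nu\in\Y$, such that $\bar\nu=(J,\nabla u)$ and \eqref{weak} holds. It is \emph{dissipative} if
\[
e(t;u,\nu):=\tfrac12\|u(t)\|^2-\tfrac12\|u_0\|^2+\int_{Q_t}\pair{\nu}{q}-\int_0^t(f,u)\le0\qquad\text{for all }t\in[0,T].
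\]
\end{definition}

Both kinds of solutions form convex sets, since $e(t;\cdot,\cdot)$ is convex. By \eqref{weak}, $\nu$ determines $u$. Because $q\ge-h_0$ on the graph, a dissipative solution satisfies
\begin{equation}\label{bounds}
\sup_t\|u(t)\|\le\|u_0\|+2\|f\|_{L^1(0,T;H)}+(2\|h_0\|_{L^1})^{1/2},\qquad I(\nu)\le C(u_0,f,h_0).
\end{equation}

\begin{lemma}\label{lem:closed}
Let $u^n\in C_w([0,T];H)\cap L^1(0,T;V_1)$ and $J^n\in L^1$ satisfy \eqref{weak} with data $(u_0^n,f^n)$ converging to $(u_0,f)$ in $H\times L^1(0,T;H)$. Assume that $\sup_{n,t}\|u^n(t)\|<\infty$, that $\nu^n\tow\nu$ in $\Y$, and that $(J^n,\nabla u^n)-\bar\nu^n\to0$ in $L^1$. Then $u^n(t)\tow u(t)$ in $H$ for every $t$, the pair $(u,\nu)$ is a measure-valued solution, and
\[
e(t;u,\nu)\le\liminf_{n\to\infty}e(t;u^n,\nu^n)\qquad\text{for all }t\in[0,T],
\]
where the right-hand side is formed with the data $(u_0^n,f^n)$.
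\end{lemma}

\begin{proof}
By Lemma~\ref{lem:comp}, $(J^n,\nabla u^n)\tow\bar\nu=:(J,D)$ in $L^1$. Thus $(u^n(t),\varphi)$ converges for each $\varphi$ in the dense subspace $V_\infty$ of $H$. The weak limit $u$ is bounded and satisfies \eqref{weak}, so it is weakly continuous. The subspace $\{(v,\nabla v);\ v\in L^1(0,T;V_1)\}$ of $L^1(0,T;H)\times L^1(Q;\R^{N\times d})$ is closed, hence weakly closed. Therefore $u\in L^1(0,T;V_1)$ and $D=\nabla u$. The last claim follows from \eqref{lsc}, the weak lower semicontinuity of the norm and dominated convergence.
\end{proof}

\begin{lemma}\label{lem:exist}
There exists a dissipative measure-valued solution.
\end{lemma}

\begin{proof}
\step{1}{Approximation of the graph}
For $\e\in(0,1)$ let $T_\e(J,D):=(J+\e D,D+\e J)$. Then
\begin{equation}\label{Te}
q(T_\e a)=(1+\e^2)q(a)+\e|a|^2,\qquad |T_\e a|\le2|a|.
\end{equation}
By Minty's theorem \cite{Minty}, for each $\xi\in\R^{N\times d}$ there is exactly one $a_\e(y,\xi)=(J,D)\in\A(y)$ with $D+\e J=\xi$. Its component $J$ is the only zero of $G(y,J,\xi-\e J)$. It lies in a given compact set if and only if the infimum of $|G(y,J,\xi-\e J)|$ over a countable dense subset of that set vanishes. Hence $a_\e(\cdot,\xi)$ is measurable.

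Define $S_\e$ by $T_\e a_\e(y,\xi)=(S_\e(y,\xi),\xi)$. Applying \eqref{Te} to the difference of two points of $\A(y)$, we get
\[
(S_\e(y,\xi)-S_\e(y,\xi')):(\xi-\xi')\ge\frac\e4\bigl(|S_\e(y,\xi)-S_\e(y,\xi')|^2+|\xi-\xi'|^2\bigr).
\]
So $S_\e(y,\cdot)$ is Lipschitz continuous and strongly monotone, uniformly in $y$. For $\xi=0$, \eqref{Te} gives $\e|a_\e(y,0)|^2\le2h_0(y)$, so $S_\e(\cdot,0)\in L^2$.

\step{2}{Passage to the limit}
Take $f^\e\in L^2(0,T;H)$ with $f^\e\to f$ in $L^1(0,T;H)$. The classical theory of monotone parabolic equations \cite[Section~III.4]{Sh} provides $u^\e\in L^2(0,T;V_2)\cap W^{1,2}(0,T;V_2^*)$ with $u^\e(0)=u_0$ and
\begin{equation}\label{approx}
\pair{\partial_tu^\e}{\varphi}+\int_\Omega J^\e:\nabla\varphi=(f^\e,\varphi)\quad\text{for all }\varphi\in V_2,\qquad J^\e:=S_\e(\cdot,\nabla u^\e).
\end{equation}
The field $a^\e:=T_\e^{-1}(J^\e,\nabla u^\e)$ takes values in $\A$. Testing with $u^\e$ yields
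\[
\tfrac12\|u^\e(t)\|^2+\int_{Q_t}\bigl((1+\e^2)q(a^\e)+\e|a^\e|^2\bigr)=\tfrac12\|u_0\|^2+\int_0^t(f^\e,u^\e).
\]
This bounds $\sup_t\|u^\e(t)\|$, $\int_Qq(a^\e)$ and $\e\int_Q|a^\e|^2$. In particular, $(J^\e,\nabla u^\e)-a^\e\to0$ in $L^2$. It also shows that $e(t;u^\e,\delta_{a^\e})\le\e^2\|h_0\|_{L^1}$. Along a sequence $\e\to0_+$ the Dirac measures satisfy $\delta_{a^\e}\tow\nu$, and Lemma~\ref{lem:closed} applies.
\end{proof}

If we could test the difference of two equations with the difference of their solutions, the left-hand side of \eqref{half} would be nonpositive. This test is not available. We can, however, construct for any given solution a second one for which the inequality holds.

\begin{lemma}\label{lem:shift}
Assume {\rm(H3)}. For every dissipative measure-valued solution $(u,\nu)$ there is a dissipative measure-valued solution $(w,\mu)$, with the same data, that satisfies \eqref{halving}.
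\end{lemma}

\begin{proof}
Put $z:=\bar\nu=(J,\nabla u)$ and $P(\mu):=\int_Q\pair{\mu}{q(\cdot-z)}$. By \eqref{half} we need $P(\mu)\le0$. Let $X$ be the convex cone of all $\chi\in C^1([0,T])$ with $\chi>0$ and $\chi'\le0$. For $\chi\in X$ set
\begin{equation}\label{echi}
\begin{aligned}
e_\chi(w,\mu)&:=\chi(T)\,e(T;w,\mu)-\int_0^T\chi'(t)\,e(t;w,\mu)\,dt\\
&=\frac{\chi(T)}2\|w(T)\|^2-\frac{\chi(0)}2\|u_0\|^2-\frac12\int_0^T\chi'\|w\|^2+\int_Q\chi\pair{\mu}{q}-\int_0^T\chi\,(f,w).
\end{aligned}
\end{equation}
This is linear in $\chi$, convex in $(w,\mu)$, and nonpositive for dissipative solutions.

\step{1}{One weight}
We claim that there is a constant $C_*$ such that for each $\chi\in X$ some measure-valued solution satisfies
\begin{equation}\label{oneweight}
P(\mu)+e_\chi(w,\mu)\le0,\qquad \sup_t\|w(t)\|\le C_*.
\end{equation}
Let $\theta:=1/(1+\chi)$ and $\gamma:=1-\theta$. Then $\theta$ is nondecreasing, $0<\theta\le\theta(T)<1$, $\gamma\in X$, and
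\begin{equation}\label{rel}
\gamma=\chi\theta,\qquad \gamma'=-\theta'=\chi'\theta^2,\qquad \gamma^2/\theta=\chi-\gamma .
\end{equation}
By Lemma~\ref{lem:E}(d), we may apply Lemma~\ref{lem:exist} to the graph $\A-\theta z$, the initial datum $\gamma(0)u_0$ and the force $g:=\gamma f-\theta'u$. Call the resulting dissipative solution $(v,\tilde\mu)$. Let $w:=v+\theta u$, and let $\mu\in\Y$ be the translate of $\tilde\mu$ by $\theta z$.

The function $\theta u$ satisfies \eqref{weak} with flux $\theta J$, force $\theta f+\theta'u$ and initial datum $\theta(0)u_0$. Hence $(w,\mu)$ is a measure-valued solution of the original problem. Since $\int_0^T|\theta'|\le1$, the norm of $g$ in $L^1(0,T;H)$ is bounded independently of $\chi$. Thus \eqref{bounds} and Lemma~\ref{lem:E}(d) give the second part of \eqref{oneweight}.

We now use \eqref{echi} for the shifted problem with the weight $1+\chi=1/\theta$. By \eqref{rel}, $g/\theta=\chi f+\chi'\theta u$, and so
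\begin{multline*}
\frac{\|v(T)\|^2}{2\theta(T)}-\frac{\chi(0)-\gamma(0)}2\|u_0\|^2-\frac12\int_0^T\chi'\bigl(\|v\|^2+2\theta(u,v)\bigr)\\
+\int_Q\frac1\theta\pair{\mu}{q(\cdot-\theta z)}-\int_0^T\chi\,(f,v)\le0 .
\end{multline*}
We insert the following identities, which come from \eqref{rel} and the equality in \eqref{convexid}:
\begin{align*}
\theta^{-1}\|v\|^2&=\|w-u\|^2+\chi\|w\|^2-\gamma\|u\|^2, &
\chi'\bigl(\|v\|^2+2\theta(u,v)\bigr)&=\chi'\|w\|^2-\gamma'\|u\|^2,\\
\theta^{-1}q(a-\theta z)&=q(a-z)+\chi q(a)-\gamma q(z), &
\chi\,(f,v)&=\chi\,(f,w)-\gamma\,(f,u).
\end{align*}
As $q(z)=\pair{\nu}{q}-r_\nu$, the result is
\[
\tfrac12\|w(T)-u(T)\|^2+P(\mu)+e_\chi(w,\mu)\le e_\gamma(u,\nu)-\int_Q\gamma\,r_\nu\le0 .
\]
All terms are finite by Lemma~\ref{lem:E}(c). This proves \eqref{oneweight}.

\step{2}{All weights at once}
Let $\mathcal S$ be the convex set of measure-valued solutions with $\sup_t\|w(t)\|\le C_*$. Let $\chi_1\equiv1,\chi_2,\dots$ be dense in $X$ for the $C^1$ norm. On $\mathcal S$, the function $P$ is affine and bounded below by $-\int_Qr_\nu$, and $e(t;\cdot,\cdot)$ is bounded below uniformly in $t$. For $\lambda_0,\dots,\lambda_n>0$, Step~1 with $\chi=\lambda_0^{-1}\sum_{i=1}^n\lambda_i\chi_i$ gives a point of $\mathcal S$ at which $\lambda_0P+\sum_{i=1}^n\lambda_ie_{\chi_i}\le0$. By Lemma~\ref{lem:sep} there is $(w^n,\mu^n)\in\mathcal S$ with
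\[
P(\mu^n)<1/n,\qquad e_{\chi_i}(w^n,\mu^n)<1/n\quad\text{for }i=1,\dots,n.
\]
The inequality for $i=1$ bounds $I(\mu^n)$, so $\mu^n\tow\mu$ along a subsequence. By \eqref{lsc} and \eqref{defect}, $P(\mu)\le0$. Lemma~\ref{lem:closed} and Fatou's lemma give a measure-valued solution $(w,\mu)$ with $e_{\chi_i}(w,\mu)\le0$ for all $i$.

By continuity, $e_\chi(w,\mu)\le0$ for all $\chi$ in the $C^1$ closure of $X$. The choice $\chi\equiv1$ gives $e(T;w,\mu)\le0$. The choice $\chi(t)=\int_t^T\phi$, with $\phi\ge0$ continuous, gives $e(t;w,\mu)\le0$ for almost all $t$. Finally, $t\mapsto e(t;w,\mu)$ is lower semicontinuous, so the inequality holds for all $t$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\step{1}{Reduction to $F=0$}
We replace $G(y,J,D)$ by $G(y,J+F(y),D)$. The new graph consists of the points $(J-F,D)$ with $(J,D)\in\A$, and by \eqref{adm}
\[
(J-F):D\ge(1-\vartheta)\,J:D-h_F .
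\]
Differences of points of the graph are unchanged. Hence (H1), (H2) and (H3) are preserved, and so is \eqref{pcoer} if $F\in L^{p'}$. The same inequality, with $J:D\ge-h_0$, shows that $J:\nabla u$ is integrable whenever $(J-F):\nabla u$ is. We may therefore assume $F=0$.

For (a) it now suffices to find a dissipative measure-valued solution with $r_\nu=0$. Indeed, Lemma~\ref{lem:E}(a) then gives \eqref{law}, $J:\nabla u\in L^1(Q)$ and \eqref{energy}. Further, \eqref{energy} gives $\limsup_{t\to0_+}\|u(t)\|\le\|u_0\|$, while $u(t)\tow u_0$ by \eqref{weak}. So the initial datum is attained strongly.

\step{2}{Existence under (H3)}
Let $\K$ be the set of all $\nu$ that belong to a dissipative measure-valued solution. It is convex, and $I$ is bounded on it by \eqref{bounds}. It is closed by Lemma~\ref{lem:closed} and nonempty by Lemma~\ref{lem:exist}. Lemma~\ref{lem:shift} gives \eqref{halving}. By Lemma~\ref{lem:avg}, some $\nu\in\K$ has $\E(\nu,\nu)=0$, that is, $r_\nu=0$.

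\step{3}{The scalar case, a local inequality}
Let $N=1$, and do not assume (H3). Let $(u,\nu)$ be the solution constructed in Lemma~\ref{lem:exist}, and put $m:=\pair{\nu}{q}\in L^1(Q)$. Since $r_\nu=m-J\cdot\nabla u\ge0$, we have to show that $m\le J\cdot\nabla u$.

The functions $u^\e$ are bounded in $L^1(0,T;W^{1,1}(\Omega))$, and $\partial_tu^\e$ is bounded in $L^1(0,T;W_0^{d+1,2}(\Omega)^*)$. By the Aubin--Lions--Simon lemma \cite[Corollary~4]{Simon}, a subsequence converges to $u$ in $L^1(Q)$ and almost everywhere.

Let $\beta(s):=\sqrt{1+s^2}-1$. Then $|\beta'|\le1$, $0<\beta''\le1$, $\beta(0)=\beta'(0)=0$ and $\beta''(0)=1$. Fix $\rho>0$, an affine function $\ell=\ell(x)$ and $0\le\psi\in C_c^\infty(Q)$. Set $v^\e:=(u^\e-\ell)/\rho$ and $v:=(u-\ell)/\rho$. Testing \eqref{approx} with $\rho\beta'(v^\e)\psi$ gives
\[
\int_Q\psi\beta''(v^\e)\,J^\e\cdot(\nabla u^\e-\nabla\ell)=\int_Q\Bigl(\rho^2\beta(v^\e)\partial_t\psi+\rho\beta'(v^\e)\,(f^\e\psi-J^\e\cdot\nabla\psi)\Bigr).
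\]
By \eqref{Te}, $J^\e\cdot\nabla u^\e\ge\min\{q(a^\e),L\}-\e^2h_0$ for each $L>0$. We apply \eqref{lsc} to $\pm\phi\min\{q,L\}$ with $\phi\in L^\infty(Q)$, and find that $\min\{q(a^\e),L\}\tow\pair{\nu}{\min\{q,L\}}$ in $L^1(Q)$. Also $J^\e\tow J$ in $L^1$. Weak convergence in $L^1$ is preserved under multiplication by a uniformly bounded sequence that converges almost everywhere. Letting $\e\to0_+$ and then $L\to\infty$, we obtain
\begin{equation}\label{local}
\int_Q\psi\beta''(v)\,(m-J\cdot\nabla\ell)\le\int_Q\Bigl(\rho^2\beta(v)\partial_t\psi+\rho\beta'(v)\,(f\psi-J\cdot\nabla\psi)\Bigr).
\end{equation}

\step{4}{The scalar case, blow-up}
Almost every $y_0=(t_0,x_0)\in Q$ is a Lebesgue point of $m$, $J$, $\nabla u$ and $f$ with respect to parabolic cylinders. Fix such a point. On $Z:=(-1,1)\times B_1$ write $g_\rho(s,\xi):=g(t_0+\rho^2s,x_0+\rho\xi)$. For small $\rho$, choose $\ell$ with $\nabla\ell=\nabla u(y_0)$ such that $v_\rho$ has mean zero on $Z$. Then
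\[
\nabla_\xi v_\rho=(\nabla u)_\rho-\nabla u(y_0),\qquad \partial_sv_\rho=\diver_\xi\bigl(J_\rho-J(y_0)\bigr)+\rho f_\rho .
\]
As $\rho\to0_+$, the functions $\nabla_\xi v_\rho$, $J_\rho-J(y_0)$ and $\rho f_\rho$ tend to zero in $L^1(Z)$. Take $\eta\in C_c^\infty(B_1)$ with integral one and let $b_\rho(s):=\int_{B_1}v_\rho(s,\cdot)\eta$. Poincar\'e's inequality gives $v_\rho-b_\rho\to0$ in $L^1(Z)$, and the equation gives $b_\rho'\to0$ in $L^1(-1,1)$. Since $v_\rho$ has mean zero, it follows that $v_\rho\to0$ in $L^1(Z)$.

Fix a nonzero $\Psi\in C_c^\infty(Z)$ with $\Psi\ge0$, and choose $\psi$ so that $\psi_\rho=\Psi$. Then \eqref{local} becomes
\[
\int_Z\Psi\beta''(v_\rho)\bigl(m_\rho-J_\rho\cdot\nabla u(y_0)\bigr)\le\int_Z\Bigl(\beta(v_\rho)\partial_s\Psi+\beta'(v_\rho)\,(\rho f_\rho\Psi-J_\rho\cdot\nabla_\xi\Psi)\Bigr).
\]
The right-hand side tends to zero. The left-hand side tends to $(m(y_0)-J(y_0)\cdot\nabla u(y_0))\int_Z\Psi$. Hence $r_\nu(y_0)=0$, and (a) is proved.

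\step{5}{The $p$-coercive case}
Take again the solution from Lemma~\ref{lem:exist}, now for any $N$. By \eqref{pcoer}, $a^\e$ is bounded in $L^{p'}\times L^p$. Hence $J\in L^{p'}$ and $u\in L^p(0,T;V_p)$. Since $(J^\e,\nabla u^\e)-a^\e\to0$ in $L^2$, we can pass to the limit in \eqref{approx} for $\varphi\in V_p\cap V_2$. By density, \eqref{weak} holds for all $\varphi\in V_p$. Thus $\partial_tu\in L^{p'}(0,T;V_p^*)$, $u\in C([0,T];H)$, and testing with $u$ gives equality in \eqref{energy}. Subtracting this equality from $e(T;u,\nu)\le0$ shows that $r_\nu=0$.

For two solutions in this class we may test with $u-\tilde u$. Monotonicity then gives $\frac{d}{dt}\|u-\tilde u\|^2\le0$, so $u=\tilde u$. \qed

\section{Proof of Theorem~\ref{thm:semi}}\label{sec:semi}

The results of Section~\ref{sec:young} hold, with the same proofs, when $Q$ is replaced by $\Omega$. We use them in this form in Steps~1--3.

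A \emph{state} is a triple $\pi=(u,w,\nu)\in V_1\times H\times\Y$ such that $\bar\nu=(J,\nabla u)$ and $\int_\Omega J:\nabla\varphi=(w,\varphi)$ for all $\varphi\in V_\infty$. Its barycentre is $\bar\pi:=(u,w,\bar\nu)$. For $c=(v,\eta,z)$ in the linear span of such barycentres, set
\[
B(c):=\int_\Omega q(z)-(\eta,v),\qquad
P(\pi,c):=\int_\Omega\pair{\nu}{q(\cdot-z)}-(w-\eta,u-v).
\]
By Lemma~\ref{lem:E}(c), $B$ is a finite quadratic form on this span. By \eqref{var},
\begin{equation}\label{PB}
P(\pi,c)=B(\bar\pi-c)+\tfrac12\E(\nu,\nu).
\end{equation}

\step{1}{Adding one state}
Let $g\in H$ and $c_0:=0$. Let $c_1,\dots,c_n$ be barycentres of states such that $B(c_i-c_j)\le0$ for $0\le i,j\le n$. We claim that some state satisfies
\begin{equation}\label{extension}
u+w=g,\qquad P(\pi,c_i)\le0\quad\text{for }i=0,\dots,n.
\end{equation}
Let $\mathcal S$ be the convex set of states with $u+w=g$. On $\mathcal S$ we have
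\[
-(w-\eta,u-v)=\|u-v\|^2-(g-v-\eta,u-v).
\]
Together with (H2) and \eqref{defect}, this shows that each $P(\cdot,c_i)$ is convex and bounded below on $\mathcal S$. A bound on $P(\pi,0)$ bounds $\|u\|$ and $I(\nu)$. As in Lemma~\ref{lem:closed}, if $\pi^k\in\mathcal S$, $u^k\tow u$ in $H$ and $\nu^k\tow\nu$, then the limit lies in $\mathcal S$. Each $P(\cdot,c_i)$ is lower semicontinuous along such sequences by \eqref{lsc}.

By Lemma~\ref{lem:sep} and compactness, it therefore suffices to find, for given $\lambda_i>0$ with sum one, a state in $\mathcal S$ with $\sum_i\lambda_iP(\pi,c_i)\le0$. Put $c=(v,\eta,z):=\sum_i\lambda_ic_i$. Since $B$ is quadratic, \eqref{PB} gives
\[
\sum_i\lambda_iP(\pi,c_i)=P(\pi,c)+\frac12\sum_{i,j}\lambda_i\lambda_jB(c_i-c_j)\le P(\pi,c).
\]
Either $z=0$ or $z=(1-\lambda_0)\bar\mu$ with $\mu\in\Y$. So $\A-z$ satisfies (H1) and (H2) by Lemma~\ref{lem:E}(d). Let $S_\e$ be the approximation of this graph from Lemma~\ref{lem:exist}, and let $\tilde g:=g-v-\eta$. The Browder--Minty theorem gives $\tilde u^\e\in V_2$ with
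\[
(\tilde u^\e,\varphi)+\int_\Omega S_\e(\cdot,\nabla\tilde u^\e):\nabla\varphi=(\tilde g,\varphi)\qquad\text{for all }\varphi\in V_2 .
\]
With $a^\e$ defined as before, $\|\tilde u^\e\|^2+\int_\Omega((1+\e^2)q(a^\e)+\e|a^\e|^2)=(\tilde g,\tilde u^\e)$. Passing to the limit as in Lemma~\ref{lem:exist}, we get a state $(\tilde u,\tilde w,\tilde\nu)$ for $\A-z$ with $\tilde u+\tilde w=\tilde g$ and $I(\tilde\nu)\le(\tilde w,\tilde u)$. Its translate by $c$ is a state $\pi\in\mathcal S$ with $P(\pi,c)\le0$. This proves the claim.

\step{2}{Removing the defect}
Let $\K$ be the set of all $\nu$ that belong to a state satisfying \eqref{extension}. By Step~1 it is nonempty, convex and closed, and $I$ is bounded on it. If $\pi$ is such a state, then $B(\bar\pi-c_i)\le0$ for all $i$ by \eqref{PB}. We can thus apply Step~1 again with $c_{n+1}:=\bar\pi$. This gives a state $\pi'=(u',w',\mu)$ with $\mu\in\K$ and, by \eqref{half},
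\[
0\ge P(\pi',\bar\pi)=\E(\nu,\mu)-\tfrac12\E(\nu,\nu)+\|u'-u\|^2 .
\]
Hence Lemma~\ref{lem:avg} applies, and the state in \eqref{extension} can be chosen with $\bar\nu(x)\in\A(x)$ almost everywhere.

\step{3}{The operator}
Let $(g_i)$ be dense in $H$. By induction, Step~2 gives barycentres $c_i=(u_i,w_i,z_i)$ such that $z_i=(J_i,\nabla u_i)$ takes values in $\A$, $u_i+w_i=g_i$, and
\begin{equation}\label{family}
\int_\Omega q(z_i)\le(w_i,u_i),\qquad 0\le\int_\Omega q(z_i-z_j)\le(w_i-w_j,u_i-u_j).
\end{equation}
Let $\mathbb A$ be the closure of $\{(u_i,w_i);\ i\ge1\}$ in $H\times H$. It is closed and monotone, so the range of $\mathrm{Id}+\mathbb A$ is closed. This range contains every $g_i$. Hence $\mathbb A$ is maximal monotone.

Let $\varphi\in V_\infty$ and $R:=\|\nabla\varphi\|_{L^\infty}$. By \eqref{family} and (H2),
\[
(w_i,u_i-\varphi)\ge\int_\Omega\bigl(q(z_i)-J_i:\nabla\varphi\bigr)\ge-\|h_R\|_{L^1},
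\]
and this bound extends to all $(u,w)\in\mathbb A$. If $(u,w)\in\mathbb A$ solves $u+\tau w=\varphi$ with $\tau>0$, it follows that $\|u-\varphi\|^2\le\tau\|h_R\|_{L^1}$. So the domain $D(\mathbb A)$ is dense in $H$.

\step{4}{The evolution}
We use the following facts from \cite[Chapter~III]{Brezis}. For $u_0\in D(\mathbb A)$ and $f\in W^{1,1}(0,T;H)$, there is a unique Lipschitz function $u:[0,T]\to H$ with $u(0)=u_0$ and $w:=f-u'\in\mathbb Au$ for a.e.\ $t$. These solutions satisfy \eqref{contr}. Mild solutions are their uniform limits when the data converge in $H\times L^1(0,T;H)$.

Let $u$ be such a Lipschitz solution. Let $i_n(t)$ be the least $i$ with $\|u_i-u(t)\|+\|w_i-w(t)\|<1/n$, and put $z^n(t,x):=z_{i_n(t)}(x)$. This field is measurable and takes values in $\A$. By \eqref{family}, $\int_Qq(z^n)$ is bounded, so $\delta_{z^n}\tow\nu$ on $Q$ along a subsequence. As in Lemma~\ref{lem:closed}, we get $u\in L^1(0,T;V_1)$, $\bar\nu=(J,\nabla u)$, and
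\[
\int_{Q_t}J:\nabla\varphi=\int_0^t(w,\varphi)\quad\text{for }\varphi\in V_\infty,\qquad \int_{Q_t}\pair{\nu}{q}\le\int_0^t(w,u).
\]
Thus $(u,\nu)$ is a dissipative measure-valued solution. For two solutions obtained in this way, \eqref{family} and Lemma~\ref{lem:E}(b) give
\begin{equation}\label{cauchy}
\E(\nu,\tilde\nu)\le\int_0^T(w-\tilde w,u-\tilde u)\le\tfrac12\|u_0-\tilde u_0\|^2+\int_0^T(f-\tilde f,u-\tilde u).
\end{equation}

For general data, take such solutions $(u^n,\nu^n)$ whose data converge to $(u_0,f)$. Then $u^n$ converges in $C([0,T];H)$ to the mild solution $u$. By \eqref{bounds} and Lemma~\ref{lem:closed}, $\nu^n\tow\nu$ along a subsequence, and $(u,\nu)$ is a dissipative measure-valued solution. By \eqref{cauchy}, $\E(\nu^n,\nu^m)\to0$ as $n,m\to\infty$. So $\E(\nu,\nu)=0$ by Lemma~\ref{lem:E}(b), and we conclude as in Step~1 of Section~\ref{sec:proof}. \qed

\appendix

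\section{Examples of admissible laws}

\begin{example}[Odd laws]
Let $\A(y)$ be monotone with $\A(y)=-\A(y)$. Then $q(a+a')\ge0$ for $a,a'\in\A(y)$. Since $q(a-a')+q(a+a')=2q(a)+2q(a')$, (H3) holds with $K=2$ and $h=0$. All laws in Table~\ref{tab} are odd. They also satisfy (H1), because each expresses one variable as a continuous monotone function of the other.
\end{example}

\begin{example}[Musielak--Orlicz laws]
Let \eqref{MO} hold, where $M(y,\cdot)$ is even and convex with $M(y,0)=0$. Assume that $\sup_{|\xi|\le R}M(\cdot,\xi)$ and $\sup_{|\xi|\le R}M^*(\cdot,\xi)$ are integrable for every $R$. This is true for the $N$-functions of \cite{BGS}. Young's inequality gives
\[
M(y,D)\ge R|D|-\sup_{|\xi|\le R}M^*(y,\xi),\qquad M^*(y,J)\ge R|J|-\sup_{|\xi|\le R}M(y,\xi),
\]
and (H2) follows. Since $M$ is even, $-J:D'\le M^*(y,J)+M(y,D')$. Hence, on $\A(y)$,
\[
q(a-a')\le(1+c^{-1})\bigl(q(a)+q(a')\bigr)+2c^{-1}h,
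\]
which is (H3). The first four laws of Table~\ref{tab} have the form $J\in\partial M(y,D)$ with such an $M$, so they satisfy \eqref{MO} with $c=1$ and $h=0$.
\end{example}

\begin{example}[Coercive homogeneous laws]
Let $J=S(D)$, where $S$ is continuous and monotone and $S(D):D/|D|\to\infty$ as $|D|\to\infty$. Put $C_R:=\max_{|\xi|\le R}|S(\xi)|$. Using $(S(D)-S(\xi)):(D-\xi)\ge0$ for all $|\xi|\le R$, we find
\[
R|S(D)|\le S(D):D+C_R(|D|+R).
\]
So $R(|S(D)|+|D|)\le2S(D):D+C_R'$, and (H2) holds. Theorem~\ref{thm:main} thus applies to every such $S$ if $N=1$, and to every odd one if $N\ge2$.
\end{example}

\begin{example}[A law with no modular]
For the last law of Table~\ref{tab} we have $q=|D|^p$ and $|J|\le|D|^{p-1}+|\mathbb W||D|$. So (H2) follows from Young's inequality. Let $p<2$ and let $\mathbb W\ne0$ be constant. If \eqref{MO} held, then $c\,J:D'\le|D|^p+|D'|^p+2h(y)$ for any two points of the graph. For $D'=\mathbb WD$ the left-hand side equals $c|\mathbb WD|^2$, which is impossible for suitable large $D$.
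\end{example}

\section{Two counterexamples}

\begin{example}[Nonuniqueness]\label{ex:nonunique}
This is a version of Zhikov's checkerboard construction \cite{Zh}. Let $N=1$, let $\Omega$ be the unit disc in $\R^2$, and let $\Gamma_D=\emptyset$, $f=0$ and $F=0$. Consider $J=\omega(x)D$, with $\omega=|x|^{-1}$ where $x_1x_2>0$ and $\omega=|x|$ elsewhere. Since $\omega$ and $\omega^{-1}$ are integrable, (H1)--(H3) hold.

The form $\int_\Omega\omega\nabla u\cdot\nabla v$ is closed and densely defined in $H$ on $W:=\{v\in V_1;\ \omega|\nabla v|^2\in L^1\}$. The same is true on the closure $W_0$ of $V_\infty$ in $W$. To see that $W_0\ne W$, take smooth functions $\zeta$ and $\eta_0$ of the polar angle. Let $\zeta=1$ in the first quadrant and $\zeta=0$ in the third. Let $\eta_0=1$ in the second quadrant and $\eta_0=0$ in the fourth. Then $\zeta\in W$, and $\eta:=(1-|x|)\eta_0\in W^{1,1}_0(\Omega)$ satisfies $\omega^{-1}|\nabla\eta|^2\in L^1$. The functional $v\mapsto\int_\Omega(\partial_1\eta\,\partial_2v-\partial_2\eta\,\partial_1v)$ is therefore continuous on $W$. It vanishes on $V_\infty$ and equals $1$ at $\zeta$.

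Distinct closed symmetric forms generate distinct semigroups. The trajectories of both semigroups satisfy \eqref{law}--\eqref{energy}, so some $u_0$ admits two solutions.
\end{example}

\begin{example}[Derivative conditions that hold almost everywhere]\label{ex:G2}
Let $Nd\ge2$ and $0\ne Z_0\in\R^{N\times d}$. Let $B_k$ be closed solid ellipsoids decreasing to the segment $[-Z_0,Z_0]$. Put
\[
\Phi:=\sum_{k\ge1}2^{-k-1}\dist(\cdot,B_k)^2,\qquad G(J,D):=\nabla\Phi(J-D).
\]
The function $\Phi$ is convex, $\nabla\Phi$ is Lipschitz continuous, and $\nabla\Phi(Z)-Z$ is bounded. The Hessian of $\dist(\cdot,B_k)^2$ is positive definite outside $B_k$, so $\nabla^2\Phi>0$ almost everywhere. Hence $G_J=-G_D>0$ and $G_DG_J^T\le0$ almost everywhere. The null set of $G$ is $\{J-D\in[-Z_0,Z_0]\}$, which satisfies \eqref{pcoer} with $p=2$. Thus (G1)--(G4) of \cite{BMM} hold as written. Yet the null set contains $(0,0)$ and $(Z_0/2,-Z_0/2)$, so it is not monotone.
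\end{example}

\end{document}
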